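\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Units over virtually cyclic groups]{Finite generation of units in integral group rings of virtually cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the virtually cyclic groups $G$ for which the unit group of $\Z G$ is finitely generated. If $G$ is infinite, this happens exactly when $\Z G$ has no nonzero nilpotent elements. In particular we decide the question for $F\times C_\infty$, for every finite group $F$. When $F$ is not solvable we show that units already represent infinitely many torsion classes after a transfer in algebraic $K$-theory.
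\end{abstract}

\maketitle

\section{Introduction}

Let $U(\Z G)$ be the group of units of the integral group ring of a group $G$. For an integer $c\geq 1$ the \emph{congruence subgroup} $U(\Z G,c)$ consists of the units which are congruent to $1$ modulo $c\Z G$. We call $U(\Z G)$ \emph{strongly infinitely generated} if no congruence subgroup is contained in a finitely generated subgroup. A ring is \emph{reduced} if it has no nonzero nilpotent elements.

If $G$ is finite, then $U(\Z G)$ is arithmetic and hence finitely generated \cite{BHC}. It is a long-standing problem to find the infinite groups with the same property, see Krempa \cite{Krempa}. Mirowicz \cite{Mirowicz} showed that the infinite dihedral group $D_\infty$ is not one of them. Marciniak-Sehgal \cite{MS} found a finitely generated nilpotent group whose unit group is not finitely generated, and Wiechecki \cite{Wiechecki} solved the problem for nilpotent groups.

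The infinite groups closest to the finite ones are the virtually cyclic groups. Such a group has a finite normal subgroup $F$ with quotient either the infinite cyclic group $C_\infty$ or $D_\infty$, see \cite[Lemma~2.5]{FJ}. To our knowledge the problem was open for this class, even for the direct products $F\times C_\infty$. We solve it in Section~\ref{sec-main}.

\begin{theorem}\label{thm-main}
For an infinite virtually cyclic group $G$ the following are equivalent.
\begin{enumerate}
\item The group $U(\Z G)$ is finitely generated.
\item The ring $\Z G$ is reduced.
\item Every finite subgroup of $G$ is normal, and the largest one is either abelian or of the form $Q_8\times C_2^r\times B$, where $B$ is abelian of odd order and $2$ has odd multiplicative order modulo $|B|$.
\end{enumerate}
If these conditions fail, then $U(\Z G)$ is strongly infinitely generated.
\end{theorem}

The content of the theorem is that (i) implies (ii). A nilpotent element gives unipotent units with arbitrarily wide support, but this alone does not prevent finite generation. For example, the elementary matrices in $\GL_3(\Z[y^{\pm1}])$ generate a finitely generated group. We need three different obstructions.

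For groups mapping onto $D_\infty$ the obstruction comes from Nagao's decomposition of $\GL_2(\Q[s])$. For groups mapping onto $C_\infty$ with solvable kernel it comes from a locally finite quotient of the unit group. This second argument applies more widely and gives the next theorem, which includes the finitely generated case of Wiechecki's result.

\begin{theorem}\label{thm-solvable}
Let $G$ be a finitely generated, residually finite group with infinite abelianization. Suppose that $G$ has a finite solvable normal subgroup $F$ such that $G/F$ is right-orderable. If $\Z G$ is reduced, then $U(\Z G)$ is finitely generated. Otherwise it is strongly infinitely generated.
\end{theorem}

Neither argument says anything about $A_5\times C_\infty$. Here the obstruction lies in algebraic $K$-theory.

\begin{theorem}\label{thm-K}
Let $G\to C_\infty$ be an epimorphism whose kernel is finite and not solvable. Then for every $c\geq1$ the image of
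\[
U(\Z G,c)\to K_1(\Z G)
\]
is not finitely generated.
\end{theorem}

We detect these classes by the transfer to a subgroup $C_2\times C_2\times C_\infty$. The calculation for that group, in Section~\ref{sec-nil}, is a variant of Weibel's calculation of the Nil group $NK_1(\Z[C_2\times C_2])$ in \cite{Weibel-NK}. The new points are to represent the classes by units, and to arrange that the transfer multiplies them by an odd number. This is done in Section~\ref{sec-K}.

A retraction of groups induces a retraction of unit groups. Hence Theorem~\ref{thm-main}, together with Lemma~\ref{lem-reduced} below, has the following consequence.

\begin{corollary}
Let $F$ be a finite group and let $\Gamma$ be a finitely generated right-orderable group with infinite abelianization, for instance $\Z^n$ with $n\geq1$. Then $U(\Z[F\times\Gamma])$ is finitely generated if and only if $F$ is one of the finite groups in Theorem~\ref{thm-main}\textup{(iii)}.
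\end{corollary}

\begin{example}
The unit group of $\Z[F\times C_\infty]$ is finitely generated for $F=Q_8\times C_7$, but not for $F=Q_8\times C_3$, $S_3$ or $A_5$. For $F=S_3$ this is invisible in $K_1$, since $NK_1(\Z F)$ vanishes when $|F|$ is square-free \cite{Harmon}.
\end{example}

\begin{remark}
The problem for arbitrary groups remains open. In particular we do not know whether the solvability of $F$ can be dropped from Theorem~\ref{thm-solvable} when $G/F$ is not cyclic.
\end{remark}

\section{Proof of Theorem~\ref{thm-solvable}}\label{sec-solvable}

Units need not lift along a quotient map of groups. Units in a deep congruence subgroup do lift if the kernel is finite, and this is the reason for working with congruence subgroups.

\begin{lemma}\label{lem-lift}
Let $M$ be a finite normal subgroup of $G$. The image of $U(\Z G,c)$ in $U(\Z[G/M])$ contains $U(\Z[G/M],c|M|)$. Hence if $U(\Z[G/M])$ is strongly infinitely generated, so is $U(\Z G)$.
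\end{lemma}

\begin{proof}
Let $\widehat M$ be the sum of the elements of $M$. The projection maps the ideal $c\widehat M\Z G$ bijectively onto $c|M|\Z[G/M]$. A unit $1+x$ in $U(\Z[G/M],c|M|)$ and its inverse $1+x'$ satisfy $x+x'+xx'=x+x'+x'x=0$ in the second ideal. The lifts of $x$ and $x'$ satisfy the same equations in the first.
\end{proof}

The next lemma collects well-known facts about the reduced case.

\begin{lemma}\label{lem-reduced}
Let $F$ be a finite normal subgroup of $G$ such that $G/F$ is right-orderable. The following are equivalent.
\begin{enumerate}
\item The ring $\Z G$ is reduced.
\item We have $a\cdot gag^{-1}\neq0$ for all nonzero $a\in\Z F$ and all $g\in G$.
\item The ring $\Q F$ is a product of division rings, and its idempotents are central in $\Q G$.
\item Every subgroup of $F$ is normal in $G$, and $F$ is one of the finite groups in Theorem~\ref{thm-main}\textup{(iii)}.
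\end{enumerate}
If these conditions hold, then $U(\Z G)=U(\Z F)\cdot G$, and this group is finitely generated whenever $G$ is.
\end{lemma}

\begin{proof}
Since $(ag)^2=(a\cdot gag^{-1})g^2$, (i) implies (ii). Assume (ii). The case $g=1$ shows that $\Q F$ is a product of division rings. Distinct primitive idempotents of $\Q F$ are then orthogonal, so (ii) also shows that $G$ fixes each of them. This is (iii).

Assume (iii), and let $e_1,\dots,e_m$ be the primitive idempotents of $\Q F$. Each $e_i\Q G$ is a crossed product of a division ring and $G/F$. A right-orderable group has the two unique products property \cite[Section~13.1]{Passman}. Hence $e_i\Q G$ is a domain whose units are homogeneous for the grading by $G/F$. This gives (i).

Moreover, let $u\in U(\Z G)$ have inverse $v$, and let $\gamma_i\in G/F$ be the degree of $e_iu$. The homogeneous components of $u$ and $v$ satisfy
\[
u_\gamma v_{\gamma^{-1}}=\sum_{\gamma_i=\gamma}e_i .
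\]
The left hand side lies in $\Z F$, whose only idempotents are $0$ and $1$. So all $\gamma_i$ agree, and $u\in U(\Z F)\cdot G$. The group $U(\Z F)$ is finitely generated by \cite{BHC}.

It remains to compare (iii) and (iv). The ring $\Q F$ is a product of division rings if and only if $F$ is one of the listed groups \cite[Chapter~VI]{Sehgal}. If the idempotent $\widehat H/|H|$ of a subgroup $H\subset F$ is central, then $H$ is normal. Thus (iii) implies (iv). Conversely, the image of a listed group in an irreducible complex representation is cyclic or $Q_8\times C_m$ with $m$ odd. These images have just one faithful irreducible rational representation. Therefore a simple component of $\Q F$ is determined by its kernel in $F$, and under (iv) it is fixed by $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-solvable}]
By Lemma~\ref{lem-reduced} we may suppose that $\Z G$ is not reduced. Choose an epimorphism $\pi\colon G\to\Z$, and an epimorphism $q\colon G\to Q$ onto a finite group which is injective on $F$. Such maps also exist for every quotient of $G$ by a normal subgroup contained in $F$.

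Choose a normal subgroup $M_0\subset F$ of $G$ which is maximal with the property that $\Z[G/M_0]$ is not reduced. Since $\Z[G/F]$ is a domain, $M_0\neq F$. By Lemma~\ref{lem-lift} we may replace $G$ by $G/M_0$. Now let $M\subset F$ be a minimal normal subgroup of $G$. It is a $p$-group for some prime $p$, because $F$ is solvable, and $\Z[G/M]$ is reduced.

Fix $c\geq1$. By Lemma~\ref{lem-reduced} there are $0\neq a\in\Z F$ and $g\in G$ with $a\cdot gag^{-1}=0$. The centralizer of $F$ has finite index, so it contains an element $h$ with $\pi(h)\neq0$. Every $agh^i$ has square zero, and so
\[
u_i=1+c\,agh^i\in U(\Z G,c)\qquad(i\in\Z).
\]
We show that no finitely generated subgroup of $U(\Z G)$ contains all the $u_i$.

Choose $r$ with $ca\notin p^r\Z F$ and consider the ring homomorphism
\[
\psi\colon \Z G\to T=(\Z/p^r)[Q][y^{\pm1}],\qquad \gamma\mapsto q(\gamma)y^{\pi(\gamma)}\quad(\gamma\in G).
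\]
Let $\overline T_0=(\Z/p^r)[Q/q(M)]$ and let $J$ be the kernel of $T\to\overline T_0[y^{\pm1}]$. As $q(M)$ is a normal $p$-subgroup of $Q$, the ideal $J$ is nilpotent. So $1+J$ is a solvable torsion group, and hence locally finite.

Let $Y\subset T^\times$ be the preimage of $\overline T_0^\times\times\langle y\rangle$. The group $Y/\langle y\rangle$ contains $1+J$ with finite index, so it is locally finite too. By Lemma~\ref{lem-reduced}, applied to $G/M$, the map $\psi$ sends $U(\Z G)$ into $Y$. Therefore every finitely generated subgroup of $U(\Z G)$ has finite image in $Y/\langle y\rangle$.

On the other hand
\[
\psi(u_i)=1+c\,q(agh^i)\,y^{\pi(g)+i\pi(h)},
\]
and the coefficient $c\,q(agh^i)$ is nonzero. The difference between the highest and the lowest exponent of $y$ in $\psi(u_i)$ is thus unbounded. Multiplication by $y$ does not change this difference. Hence the $u_i$ have infinitely many images in $Y/\langle y\rangle$.
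\end{proof}

\section{Congruence matrices and the Klein four-group}\label{sec-nil}

In this section we produce infinitely many elements of order two in $K_1$ of the group ring of $C_2\times C_2\times C_\infty$. They are represented by congruence matrices of arbitrarily deep level.

We first state the results from $K$-theory that we use. For an ideal $I$ of a ring $A$, let $\GL(A,I)$ be the kernel of $\GL(A)\to\GL(A/I)$, and let $K_1(A,I)$ be its quotient by the relative elementary group.

\begin{enumerate}
\item[(A)] There is a natural exact sequence \cite[Theorem~6.2]{Milnor}
\[
K_2(A)\to K_2(A/I)\xrightarrow{\partial}K_1(A,I)\to K_1(A).
\]
In particular the last map is injective if $A\to A/I$ has a section which is a ring homomorphism.
\item[(B)] If a surjective ring homomorphism $A\to A'$ maps $I$ bijectively onto $I'$, then $K_1(A,I)\cong K_1(A',I')$, see \cite[Lemma~6.3]{Milnor}.
\item[(C)] If $A$ is commutative and noetherian of dimension $d$, then the map $\GL_{d+1}(A,I)\to K_1(A,I)$ is onto \cite[Chapter~V, Sections~3 and 4]{Bass}.
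\item[(D)] Let $A$ be a commutative local ring which is not a field. Then $K_2(A)$ is the abelian group generated by the Dennis-Stein symbols $\langle a,b\rangle$, defined when $1-ab$ is a unit, subject to
\[
\langle a,b\rangle=\langle b,a\rangle^{-1},\quad
\langle a,b\rangle\langle a,c\rangle=\langle a,b+c-abc\rangle,\quad
\langle a,bc\rangle=\langle ab,c\rangle\langle ac,b\rangle .
\]
If $a$ is a unit, then $\langle a,b\rangle$ is the Steinberg symbol $\{a,1-ab\}$. See \cite[III.5.11]{Weibel-K}.
\item[(E)] If $I$ and $I'$ are ideals of a commutative ring $A$ with $I\cap I'=0$, then the kernel of $K_2(A,I)\to K_2(A/I',(I+I')/I')$ is generated by the symbols $\langle a,b\rangle$ with $a\in I$ and $b\in I'$, see \cite{GWL,Keune}.
\end{enumerate}

Let $E=\langle\sigma,\tau\rangle\cong C_2\times C_2$, and put
\[
R=\Z[z^{\pm1}],\qquad S=R[\langle\sigma\rangle],\qquad\Lambda=R[E].
\]
The fundamental theorem for regular rings, with the known $K$-groups of $\Z$ and $\F_2$, gives
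\begin{equation}\label{eq-values}
K_2(R)\cong(\Z/2)^2,\qquad K_2(R/2)=0,\qquad K_3(R/2)\cong\Z/3 ,
\end{equation}
see \cite{Weibel-K}. For a matrix $h$ over $R$ and an idempotent $e\in\Q E$ we write
\[
h_e=1+(h-1)e .
\]
Since $4e\in\Z E$, this defines a homomorphism $\GL(R,4R)\to\GL(\Lambda)$.

\begin{lemma}\label{lem-four}
Let $h\in\GL(R,4R)$ have trivial class in $K_1(R)$. Then the class of $h_e$ in $K_1(\Lambda)$ is the same for all four primitive idempotents $e$ of $\Q E$, and it has order at most two.
\end{lemma}

\begin{proof}
By (A) and \eqref{eq-values} the map $K_1(R,2R)\to K_1(R)$ is injective, so $h$ is trivial in $K_1(R,2R)$.

Let $e\neq e'$ be primitive idempotents. Then $e+e'=(1\pm g)/2$ for some involution $g\in E$. The map $R[\langle g\rangle]\to R$ given by $g\mapsto\pm1$ sends the ideal $(1\pm g)R$ bijectively onto $2R$, and it sends $h_{e+e'}$ to $h$. By (B) the matrix $h_eh_{e'}=h_{e+e'}$ is trivial in $K_1(R[\langle g\rangle])$, and hence in $K_1(\Lambda)$. So $[h_e]=-[h_{e'}]$ whenever $e\neq e'$. Applying this to three distinct idempotents gives both claims.
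\end{proof}

We denote the common class by $\kappa(h)$. Let $N$ be a positive multiple of $4$. By (B) we have $K_1(R,NR)\cong K_1(\Lambda,NRe)$ for a primitive idempotent $e$. So $\kappa$ induces a homomorphism from the kernel of $K_1(R,NR)\to K_1(R)$ to $K_1(\Lambda)$. Let $\nu$ be twice the odd part of $N$. It is nilpotent modulo $N$, so $1+\nu f$ is a unit of $R/N$ for every $f\in R$.

\begin{lemma}\label{lem-infinite}
Fix $\eta\in\{z,-z\}$. For $f\in R$ let $x_f=\partial\{1+\nu f,\eta\}\in K_1(R,NR)$. Then the set $\{\kappa(x_f)\mid f\in R\}$ is infinite.
\end{lemma}

\begin{proof}
Put $e=(1+\sigma)/2$. We compute $\kappa$ with the primitive idempotent $e(1+\tau)/2$. It is then the restriction of the composite
\[
K_1(R,NR)\cong K_1(S,NRe)\to K_1(S,2S)\cong K_1(\Lambda,(1+\tau)\Lambda)\to K_1(\Lambda).
\]
The two isomorphisms come from (B), applied to $\sigma\mapsto1$ and to $\tau\mapsto1$. The last map is injective, because $S\subset\Lambda$ maps isomorphically onto $\Lambda/(1+\tau)\Lambda$. So it suffices to show that the $x_f$ have infinitely many images in $K_1(S,2S)$.

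Write $S/2=\F_2[z^{\pm1}][\epsilon]/(\epsilon^2)$, where $\epsilon=1+\sigma$. The element $\nu e\in S$ is nilpotent modulo $NRe$ and congruent to $\epsilon$ modulo $2$. Hence there is a symbol
\[
\{1+\nu ef,\eta\}\in K_2(S/NRe).
\]
It maps to $\{1+\nu f,\eta\}$ in $K_2(R/N)$ and to $\{1+\epsilon f,z\}$ in $K_2(S/2)$. By naturality the image of $x_f$ in $K_1(S,2S)$ is $\partial\{1+\epsilon f,z\}$. By (A) we must therefore show that the symbols $\{1+\epsilon f,z\}$ lie in infinitely many cosets of the image of $K_2(S)$.

Consider the local ring $D=\F_2(z)[\epsilon]/(\epsilon^2)$. The module $\Omega^2_{D/\F_2}$ is free on $d\epsilon\wedge dz/z$. The assignment
\[
\langle a,b\rangle\mapsto\frac{da\wedge db}{1-ab}
\]
respects the relations in (D). It defines a homomorphism on $K_2(D)$ which sends $\{a,b\}$ to $da/a\wedge db/b$. Take the coefficient of $d\epsilon\wedge dz/z$, set $\epsilon=0$, and precompose with the map induced by $S/2\subset D$. We obtain a homomorphism
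\[
\delta\colon K_2(S/2)\to\F_2(z)
\]
with
\[
\delta\{1+\epsilon f,z\}=f\bmod 2,\qquad \delta\langle a\epsilon,b\epsilon\rangle=0 .
\]
It remains to see that $\delta$ takes only finitely many values on the image of $K_2(S)$.

Apply (E) to $I=(1-\sigma)S$ and $I'=(1+\sigma)S$. The target of the map in (E) is $K_2(R,2R)$. It lies in an exact sequence between $K_3(R/2)$ and $K_2(R)$, so it is finite by \eqref{eq-values}. The group $K_2(S/I)=K_2(R)$ is also finite. Thus the symbols $\langle a,b\rangle$ with $a\in I$ and $b\in I'$ generate a subgroup of finite index in $K_2(S)$. Both $I$ and $I'$ reduce to $(\epsilon)$ modulo $2$, so $\delta$ vanishes on this subgroup.
\end{proof}

\section{Proof of Theorem~\ref{thm-K}}\label{sec-K}

To turn the classes of Section~\ref{sec-nil} into units we need a copy of the $3\times3$ matrices inside $\Q G$. Since the classes have order two, this copy must occur with odd multiplicity.

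\begin{lemma}\label{lem-odd}
Let $G\to C_\infty$ be an epimorphism with finite kernel, let $M$ be a finite perfect normal subgroup of $G$ of even order, and let $z\in G$ be central of infinite order. There is a subgroup $G_1$ of odd index, containing $z$, such that the ring $\Q G_1$ has a direct factor $M_n(K[y^{\pm1}])$ with the following properties.
\begin{enumerate}
\item $K$ is a number field of odd degree, and $n\geq3$ is odd.
\item The component of $z$ in this factor is $y^k$ for some $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We view $M$ as a normal subgroup of the finite group $G/\langle z\rangle$. Let $P$ be a Sylow $2$-subgroup of this finite group, and let $G_1\subset G$ be the preimage of $MP$. Its index is odd.

The group $P$ permutes the simple components of $\Q M$, and its nontrivial orbits have even length. The dimension of $\Q M$ is even and the trivial component has dimension one. So there is another $P$-invariant component $B$ of odd dimension over $\Q$.

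The center $K$ of $B$ is an abelian number field of odd degree. Hence $K$ is real and $P$ acts trivially on it. The Schur index of $B$ is odd. By the Brauer-Speiser theorem the Schur index of a real-valued character is at most two \cite[Section~74]{CR}. Therefore $B=M_n(K)$ with $n$ odd. Since $M$ is perfect, $n\neq1$.

We extend the representation $\rho\colon M\to B^\times$ to $MP$. By the Skolem-Noether theorem, conjugation by $g\in MP$ agrees on $B$ with conjugation by some $b_g\in B^\times$. Choose these elements so that $b_1=1$ and $b_{mg}=\rho(m)b_g$ for $m\in M$. Then $b_gb_h=\omega(g,h)b_{gh}$ for a $2$-cocycle $\omega$ of the $2$-group $MP/M$ with values in $K^\times$. As $M$ is perfect, $\det b_g$ depends only on $gM$. Taking determinants shows that $\omega^n$ is a coboundary. Since $n$ is odd, so is $\omega$ itself. After rescaling, the $b_g$ define the desired extension. We regard it as a homomorphism $\rho\colon G_1\to B^\times$ with $\rho(z)=1$.

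The identity $e_B$ of $B$ is central in $\Q G_1$. The elements $\rho(g)^{-1}g$ of $e_B\Q G_1$ centralize $B$, depend only on $gM$, and multiply like the elements of $G_1/M$. They form a basis of $e_B\Q G_1$ over $B$. Thus
\[
e_B\Q G_1\cong B\otimes_\Q\Q[G_1/M],\qquad e_Bg\mapsto\rho(g)\otimes gM .
\]
The group $G_1/M$ maps onto an infinite cyclic group $\langle y\rangle$ with finite kernel, so $\Q[y^{\pm1}]$ is a direct factor of $\Q[G_1/M]$. Choose the generator $y$ so that $z$ maps to a positive power of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-K}]
Let $F$ be the kernel of $G\to C_\infty$. Subgroups and quotients of finitely generated abelian groups are finitely generated. So by Lemma~\ref{lem-lift} we may divide by the solvable radical of $F$.

A minimal normal subgroup $M\subset F$ of $G$ is then a product of non-abelian simple groups. Every such simple group contains a Klein four-group. Indeed its Sylow $2$-subgroup is not trivial by \cite{FT}, not cyclic by Burnside's transfer theorem, and not generalized quaternion by \cite{BS}. Fix a four-group $E\subset M$ and a central element $z\in G$ of infinite order. The ring $\Lambda=\Z[E\times\langle z\rangle]$ of Section~\ref{sec-nil} is now a subring of $\Z G$, and $V=\Z G$ is a finitely generated free right $\Lambda$-module. Left multiplication on $V$ defines the transfer
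\[
\tr\colon K_1(\Z G)\to K_1(\Lambda).
\]
We show that the image of $U(\Z G,c)$ in $K_1(\Lambda)$ contains infinitely many elements of order two.

Apply Lemma~\ref{lem-odd} and put $A=\Z[y^{\pm1}]$. We identify $R=\Z[z^{\pm1}]$ with a subring of $A$ by $z=y^k$. A subscript $\Q$ denotes tensoring with $\Q$. The upper left corner of $M_n(K[y^{\pm1}])$ gives an $R$-linear, non-unital ring homomorphism
\[
j\colon M_3(A_\Q)\to\Q G_1\subset\Q G .
\]
For $x\in M_3(A)$ let $x^\flat\in M_{3k}(R)$ be the matrix obtained by restriction of scalars, using the basis $1,y,\dots,y^{k-1}$.

We first describe the action of $j(x)$ on $V_\Q$. Let $e_{11}$ be the first matrix unit and let $L=j(e_{11})\Q G$. This is a free $A_\Q$-module of the odd rank $[G:G_1]\,n\,[K:\Q]$, and the right action of $E$ commutes with $A_\Q$. So $L=\bigoplus_eLe$, where $e$ runs over the primitive idempotents of $\Q E$. Since $A_\Q$ is a principal ideal domain, each $Le$ is free, say of rank $r_e$, and
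\begin{equation}\label{eq-odd}
\textstyle\sum_e r_e\ \text{ is odd.}
\end{equation}
It follows that there is an isomorphism of right $\Lambda_\Q$-modules
\[
j(1)V_\Q\cong L^3\cong\bigoplus_e\bigl((\Lambda_\Q e)^{3k}\bigr)^{r_e}
\]
under which $j(x)$ acts by $x^\flat$ on each summand $(\Lambda_\Q e)^{3k}$.

Let $V'=\bigoplus_e(\Lambda^{3k})^{r_e}$, and let $j'(x)$ be the endomorphism of $V'_\Q$ which is $x^\flat e$ on the summands indexed by $e$. Composing the isomorphism above and its inverse with the evident projections and inclusions gives $\Lambda_\Q$-linear maps $\alpha\colon V_\Q\to V'_\Q$ and $\beta\colon V'_\Q\to V_\Q$ with
\[
\beta\alpha=j(1),\qquad \alpha\, j(x)\,\beta=j'(x).
\]

Next we clear denominators. Choose $d\geq1$ such that $d\alpha(V)\subset V'$, $d\beta(V')\subset V$ and $d\,j(M_3(A))\subset\Z G$. The last condition can be met because $M_3(A)$ is finitely generated over $R$. Put $N=4cd^3$. Then
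\[
u\colon\GL_3(A,NA)\to U(\Z G,c),\qquad u(g)=1+j(g-1),
\]
is a homomorphism. For $g\in\GL_3(A,NA)$ the maps
\[
X=d\alpha\colon V\to V',\qquad Y=d^{-2}j(g-1)\,(d\beta)\colon V'\to V
\]
are defined over $\Lambda$, and they satisfy $YX=j(g-1)$ and $XY=j'(g-1)$. The automorphisms $1+YX$ and $1+XY$ have the same class in $K_1(\Lambda)$, as one sees by reducing
$\left(\begin{smallmatrix}1&-Y\\X&1\end{smallmatrix}\right)$
to block diagonal form in two ways. Hence
\[
\tr[u(g)]=\sum_e r_e\,[(g^\flat)_e].
\]
If $g$ is trivial in $K_1(A)$, then $g^\flat$ is trivial in $K_1(R)$. In this case Lemma~\ref{lem-four} and \eqref{eq-odd} give
\begin{equation}\label{eq-transfer}
\tr[u(g)]=\kappa(g^\flat).
\end{equation}

Finally let $\nu$ be twice the odd part of $N$, and let $f\in R$. The ring $A$ has dimension two. By (C) the class $\partial\{1+\nu f,y\}\in K_1(A,NA)$ is represented by some $g_f\in\GL_3(A,NA)$, and $g_f$ is trivial in $K_1(A)$. Restriction of scalars from $A$ to $R$ commutes with $\partial$. It sends $[y]\in K_1(A/N)$ to $[\eta]\in K_1(R/N)$, where $\eta=(-1)^{k-1}z$. By the projection formula \cite[Theorem~14.1]{Milnor} it therefore sends $\{1+\nu f,y\}$ to $\{1+\nu f,\eta\}$. So $g_f^\flat$ represents the element $x_f$ of Lemma~\ref{lem-infinite}. By \eqref{eq-transfer},
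\[
\tr[u(g_f)]=\kappa(x_f).
\]
These elements have order at most two by Lemma~\ref{lem-four}, and there are infinitely many of them by Lemma~\ref{lem-infinite}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

Only the groups which map onto $D_\infty$ are left. For these we need the following strengthening of Mirowicz's result.

\begin{lemma}\label{lem-dihedral}
The group $U(\Z D_\infty)$ is strongly infinitely generated.
\end{lemma}

\begin{proof}
Let $T(\Q[s])$ be the group of invertible upper triangular $2\times2$ matrices over $\Q[s]$, and let $T_d$ be the subgroup where the upper right entry has degree at most $d$. Nagao's theorem \cite[II.1.6]{Serre} states that
\[
\GL_2(\Q[s])=\GL_2(\Q)\ast_{T_0}T(\Q[s]).
\]
Let $H_d$ be generated by $\GL_2(\Q)$ and $T_d$. The normal form in an amalgam shows that $H_d\cap T(\Q[s])=T_d$. Every finitely generated subgroup of $\GL_2(\Q[s])$ lies in some $H_d$. So its upper triangular elements have bounded degree.

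Write $D_\infty=\langle a,b\mid a^2,b^2\rangle$ and consider the representation
\[
a\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}s&1+s\\1-s&-s\end{pmatrix}.
\]
The element $ab+ba$ is central in $\Z D_\infty$ and maps to $2s$. For $i\geq0$ the element $w_i=(ab+ba)^i(1+a)b(1-a)$ has square zero. Hence $1+cw_i\in U(\Z D_\infty,c)$. This unit maps to
\[
\begin{pmatrix}1&4c(2s)^i(1+s)\\0&1\end{pmatrix}.
\]
The degrees are unbounded, so no finitely generated group of units contains all the $1+cw_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that $G$ maps onto $D_\infty$ with finite kernel. Then $U(\Z G)$ is strongly infinitely generated by Lemmas~\ref{lem-lift} and \ref{lem-dihedral}. The ring $\Q D_\infty$ is a direct factor of $\Q G$ and contains the nonzero nilpotent element $w_0$. The preimage of $\langle a\rangle$ is a finite subgroup which is not normal. So (i), (ii) and (iii) all fail.

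Now suppose that $G$ maps onto $C_\infty$ with finite kernel $F$. By Lemma~\ref{lem-reduced}, conditions (ii) and (iii) are equivalent and imply (i). Assume that they fail. If $F$ is solvable, then $U(\Z G)$ is strongly infinitely generated by Theorem~\ref{thm-solvable}. If $F$ is not solvable, the same conclusion follows from Theorem~\ref{thm-K}, since the image in $K_1(\Z G)$ of a finitely generated group has only finitely generated subgroups.
\end{proof}

\end{document}
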